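\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\begin{document}

\title[Mean Field Equations with Kelvin's condition]
{Uniqueness and phase transitions for Mean Field Equations
with Kelvin's circulation condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean field equation for point vortices in a planar container with
obstacles $K_1,\dots,K_n$,
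\[
(1)\qquad
\left\{\begin{array}{ll}
-\Delta u=\rho\,\dfrac{e^u}{\int_\Om e^u}&\hbox{in }\Om,\\[2mm]
u=0&\hbox{on the outer boundary},\\
u=\hbox{const},\quad \int_{\pa K_j}\pa_\nu u=0&\hbox{on each }\pa K_j .
\end{array}\right.
\]
The last line fixes the circulation around each obstacle, as Kelvin's theorem
requires. If it is replaced by $u=0$, then the solution is known to be unique
for $\rho<8\pi$ on every smooth domain, and the canonical and microcanonical
ensembles are equivalent throughout the canonical range.

We prove that both statements are false for (1). A disc with one small
elliptical obstacle can have a first order phase transition at some
$\rho<8\pi$, with an arbitrarily large jump of the energy. On the other hand,
(1) has exactly one solution for $\rho\le 16\pi/3$, whatever the number and the
shape of the obstacles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

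Let $\Om^*\subset\R^2$ be a smooth, bounded and simply connected domain, let
$K_1,\dots,K_n\subset\Om^*$ be pairwise disjoint closures of smooth Jordan
domains, and put $\Om=\Om^*\setminus\bigcup_jK_j$. On the space
\[
X(\Om)=\{u\in H^1_0(\Om^*)\,:\,u\hbox{ is constant on each }K_j\}
\]
consider the functional
$\frac12\int_\Om|\nabla u|^2-\rho\log\int_\Om e^u$. Its critical points are
smooth on $\overline\Om$, and they are the solutions of
\begin{equation}\label{mfe}
\left\{\begin{array}{ll}
-\Delta u=\rho\,\dfrac{e^u}{\int_\Om e^u}&\hbox{in }\Om,\\[2mm]
u=0&\hbox{on }\pa\Om^*,\\
u=c_j,\quad\int_{\pa K_j}\pa_\nu u=0&\hbox{on }\pa K_j,\quad j=1,\dots,n,
\end{array}\right.
\end{equation}
where the constants $c_j$ are among the unknowns.

The equation comes from Onsager's statistical theory of two-dimensional Euler
flows, in the mean field form of Caglioti, Lions, Marchioro and Pulvirenti
\cite{CLMP1,CLMP2} and Kiessling \cite{K}. Let $\cP(\Om)$ be the set of
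probability densities $\mu$ on $\Om$ for which $H(\mu)=\int\mu\log\mu$ is
finite. The stream function $\psi_\mu\in X(\Om)$ and the energy of the
vorticity $\mu$ are defined by
\[
\int_\Om\nabla\psi_\mu\cdot\nabla\varphi=\int_\Om\mu\varphi
\quad\forall\,\varphi\in X(\Om),\qquad
\cE(\mu)=\frac12\int_\Om|\nabla\psi_\mu|^2 .
\]
The canonical variational principle at inverse temperature $-\rho$ and the
microcanonical one at energy $E$ are
\begin{align}
f(\rho)&=\inf\{F_\rho(\mu)\,:\,\mu\in\cP(\Om)\},\qquad F_\rho=H-\rho\,\cE,
\label{cvp}\\
S(E)&=\sup\{-H(\mu)\,:\,\mu\in\cP(\Om),\ \cE(\mu)=E\}.\label{mvp}
\end{align}
A minimizer in \eqref{cvp} will be called an \emph{equilibrium} at $\rho$.
Equilibria exist for $\rho<8\pi$, and each of them gives a solution
$u=\rho\psi_\mu$ of \eqref{mfe}. For $\rho>8\pi$ the vortices collapse and
$f(\rho)=-\infty$.

When there are no obstacles, it was proved in \cite{CLMP2} that the two
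principles are equivalent before the collapse. The energy of the equilibrium
depends continuously on $\rho<8\pi$, and in the resulting range of energies $S$
is concave and its maximizers are the equilibria. The proof rests on the
following uniqueness theorem. It is due to Suzuki \cite{Su} for simply
connected domains and $\rho<8\pi$, to Chang, Chen and Lin \cite{CCL} at the
endpoint, and to Bartolucci and Lin \cite{BL} for multiply connected domains.

\begin{thm}\label{ThmA}
Let $\Om\subset\R^2$ be a bounded domain of class $C^1$ and $0\le\rho\le8\pi$.
The equation in \eqref{mfe} has at most one solution which vanishes on the whole
of $\pa\Om$.
\end{thm}

Bartolucci and Lin deduced the equivalence of ensembles on multiply connected
domains, for the energy defined by the Dirichlet Green's function. With that
choice the circulation around $K_j$ is, up to a sign, the average of the
harmonic measure of $\pa K_j$ with respect to $\mu$, so that it changes when the
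vorticity moves. In an Euler flow this circulation is conserved, by Kelvin's
theorem. For this reason the Hamiltonian of point vortices among obstacles is
built on the hydrodynamic Green's function, see C.\,C.~Lin \cite{Lin} and, for
instance, \cite[\S3]{SVS}. This is the kernel of the map $\mu\mapsto\psi_\mu$
above. We are thus led to the following question, which to our knowledge has
been open.

\medskip
\noindent{\bf Q:} Do uniqueness and the equivalence of ensembles hold up to
$8\pi$ when the circulations around the obstacles are fixed?
\medskip

The answer is negative, already for a round container, one convex obstacle and
zero circulation. We write $B_r$ for the disc of radius $r$ centred at the
origin.

\begin{theorem}\label{main}
For every $L>0$ there is a solid ellipse $K\subset B_1$, which can be taken
arbitrarily small, such that the following holds on $\Om=B_1\setminus K$ for
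some $\rho_*\in(0,8\pi)$ and some interval $[E_1,E_2]$ of length $L$.
\begin{itemize}
\item[(i)] There are two equilibria at $\rho_*$, with energies $E_-<E_1$ and
$E_+>E_2$. In particular \eqref{mfe} has at least two solutions at $\rho_*$.
\item[(ii)] No equilibrium, at any $\rho\in\R$, has its energy in $[E_1,E_2]$.
\item[(iii)] On $[E_1,E_2]$ the graph of $S$ lies strictly below the chord
joining its points over $E_-$ and $E_+$. In particular $S$ is not concave on
$[E_-,E_+]$.
\end{itemize}
\end{theorem}

The transition is caused by pinning. The obstacle is a thin plate which lies
along a radius, slightly off the centre. The wall of the container pushes a
concentrated vortex towards the centre. A vortex which sits on the plate, on
the other hand, is almost undisturbed by it, because the velocity vanishes at
the middle of the vortex. At $\rho_*$ a wide vortex near the centre coexists
with a much narrower one pinned near the plate.

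Non-equivalence of ensembles and microcanonical phase transitions are known for
the Dirichlet problem, see \cite{CLMP2,BCN}. By Theorem \ref{ThmA}, they can
occur there only beyond the energies reached by the equilibria with
$\rho<8\pi$. The transition in Theorem \ref{main} takes place inside this range.

Our second result shows that no arrangement of obstacles can produce a
transition in the first two thirds of the interval $[0,8\pi]$.

\begin{theorem}\label{uniq}
For every $\Om$ as above and $0\le\rho\le\frac{16\pi}3$, problem \eqref{mfe}
has exactly one solution.
\end{theorem}

\begin{corollary}\label{equiv}
For $0\le\rho\le\frac{16\pi}3$ the equilibrium $\mu_\rho$ is unique and its
energy $E(\rho)$ is continuous. Moreover $\mu_\rho$ is the only maximizer in
\eqref{mvp} for $E=E(\rho)$.
\end{corollary}

\begin{remark}
Let $\bar\rho$ be the largest number such that \eqref{mfe} is uniquely solvable
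on every domain for all $\rho\in[0,\bar\rho)$. The two theorems give
$\frac{16\pi}3\le\bar\rho<8\pi$. We do not determine $\bar\rho$.
\end{remark}

Both proofs start from an estimate on the concentration of the vorticity. As in
\cite{BL}, we continue the solution by constants across the holes. In
\cite{BL} this extension is a subsolution of the Liouville equation, and one
obtains Bol's isoperimetric inequality on all subdomains. Here $\pa_\nu u$ has
zero mean on $\pa K_j$, so the extension is in general not a subsolution. Bol's
inequality survives, in an integrated form, on the level sets of $u$, to which
the classical argument of Bandle \cite{Ba} and Talenti \cite{Ta} applies. This
is enough for Theorem \ref{uniq}. For Theorem \ref{main} it gives the
compactness needed to reduce \eqref{cvp} to the minimization of an explicit
function of three variables.

The concentration estimate is proved in Section \ref{sec2} and Theorem
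\ref{uniq} in Section \ref{sec3}. Section \ref{sec4} contains the reduction.
In Section \ref{sec5} we analyse the reduced problem and prove Theorem
\ref{main}.

\section{An isoperimetric estimate on domains with obstacles}\label{sec2}

We first record the standard properties of \eqref{cvp}, compare
\cite{CLMP1,CLMP2}. Densities are always extended by zero outside $\Om$.

\begin{lemma}\label{basic}
{\rm(a)} Let $\rho_k\to\rho$ in $[0,8\pi)$ and
$F_{\rho_k}(\mu_k)-f(\rho_k)\to0$. Then there is an equilibrium $\mu$ at $\rho$
such that $\cE(\mu_k)\to\cE(\mu)$ along a subsequence.

{\rm(b)} If $\mu$ is an equilibrium at $\rho\ge0$, then $u=\rho\psi_\mu$ solves
\eqref{mfe} and $\mu=e^u/\int_\Om e^u$.

{\rm(c)} If $\mu,\mu'$ are equilibria at $\rho<\rho'$, then
$\cE(\mu)\le\cE(\mu')$.
\end{lemma}

\begin{proof}
(a) The Moser--Trudinger inequality \cite{Mo} reads
$\log\int_{\Om^*}e^u\le\frac1{16\pi}\int_{\Om^*}|\nabla u|^2+C$ on
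$H^1_0(\Om^*)$. Its dual form is
\begin{equation}\label{dual}
8\pi\cE(\mu)\le4\pi\|\mu\|^2_{H^{-1}(\Om^*)}\le H(\mu)+C .
\end{equation}
Since $F_{\rho_k}(\mu_k)\le F_\rho(\mu')+o(1)$ for every fixed $\mu'$, the
sequence $H(\mu_k)$ is bounded. Hence a subsequence converges weakly in $L^1$
to some $\mu\in\cP(\Om)$, with $H(\mu)\le\liminf H(\mu_k)$. It also converges
in $H^{-1}(\Om^*)$. Indeed $\mu_k1_{\{\mu_k\le N\}}$ is bounded in $L^2$, while
$\mu_k1_{\{\mu_k>N\}}$ has mass $O(1/\log N)$ and is therefore uniformly small
in $H^{-1}$, by \eqref{dual} applied after normalization. Thus
$\cE(\mu_k)\to\cE(\mu)$ and $F_\rho(\mu)\le F_\rho(\mu')$ for all $\mu'$.

(b) Put $\mu'=e^u/\int_\Om e^u$. By the convexity of $\cE$,
\[
0\le F_\rho(\mu')-F_\rho(\mu)\le H(\mu')-H(\mu)-\int_\Om u(\mu'-\mu)
=-\int_\Om\mu\log\frac\mu{\mu'} ,
\]
which forces $\mu=\mu'$.

(c) Add the inequalities $F_\rho(\mu)\le F_\rho(\mu')$ and
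$F_{\rho'}(\mu')\le F_{\rho'}(\mu)$.
\end{proof}

The next estimate says that the vorticity of a solution is never more
concentrated than that of the radial solution, with the same $\rho$, in a disc
of the same area.

\begin{proposition}\label{conc}
Let $u$ solve \eqref{mfe} with $0<\rho<8\pi$, and set
$V=\rho e^u/\int_\Om e^u$ and $\delta=\rho/(8\pi-\rho)$. Then
\begin{equation}\label{eq:conc}
\int_AV\le\frac{8\pi\delta|A|}{|\Om|+\delta|A|}
\end{equation}
for every measurable $A\subset\Om$. In particular $V\le8\pi\delta/|\Om|$.
\end{proposition}

\begin{proof}
We regard $u$ as a Lipschitz function on $\Om^*$, equal to $c_j$ on $K_j$, and
write $V=ke^u$ on $\Om$. Testing the equation with $\min(u,0)\in X(\Om)$ gives
$u\ge0$. For $0\le t\le\max u$ let
\[
a(t)=|\{u>t\}\cap\Om|,\qquad m(t)=\int_{\{u>t\}\cap\Om}V .
\]
Since $\Delta u<0$ in $\Om$, the critical set of $u$ in $\Om$ has measure zero.
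Hence $a$ and $m$ are absolutely continuous, $m'=ke^ta'$, $a(0)=|\Om|$ and
$m(0)=\rho$.

For almost every $t$ the set $\{u=t\}$ is a finite union of smooth closed curves
in $\Om$. It bounds $\{u>t\}$, whose area is at least $a(t)$. No flux comes from
the obstacles contained in $\{u>t\}$, so the divergence theorem gives
$\int_{\{u=t\}}|\nabla u|=m(t)$. By the isoperimetric inequality, the
Cauchy--Schwarz inequality and the coarea formula,
\[
4\pi a\le\mathcal H^1(\{u=t\})^2
\le\int_{\{u=t\}}|\nabla u|\int_{\{u=t\}}\frac1{|\nabla u|}=-m\,a' .
\]
The function $\Phi=4\pi(ke^ta-m)+\frac12m^2$ therefore satisfies
$\Phi'=ke^t(4\pi a+ma')\le0$. It vanishes at $t=\max u$, so $\Phi\ge0$, that is,
\[
8\pi ke^ta\ge m(8\pi-m).
\]
It follows that, for almost every $t\in(0,\max u)$,
\[
\frac d{dt}\log\frac m{a(8\pi-m)}
=a'\Big(\frac{8\pi ke^t}{m(8\pi-m)}-\frac1a\Big)\le0 .
\]
Comparing with $t=0$ we get $\frac m{a(8\pi-m)}\le\frac\delta{|\Om|}$, which is
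\eqref{eq:conc} for $A=\{u>t\}\cap\Om$. These sets have every possible area and
maximize $\int_AV$ for given $|A|$, so \eqref{eq:conc} holds in general. The
last assertion follows by letting $A$ shrink to a point.
\end{proof}

\section{Rearrangement and uniqueness for $\rho\le16\pi/3$}\label{sec3}

We combine Proposition \ref{conc} with the radial comparison function used in
\cite{Ba,Su}.

\begin{lemma}\label{eig}
Let $V$ be as in Proposition \ref{conc}, with $\rho\le\frac{16\pi}3$. Let
$\varphi\in X(\Om)$ be Lipschitz, and let $c$ be such that both
$\{\varphi>c\}\cap\Om$ and $\{\varphi<c\}\cap\Om$ have area at most $|\Om|/2$.
Then
\[
\int_\Om V(\varphi-c)^2\le\int_\Om|\nabla\varphi|^2 .
\]
\end{lemma}

\begin{proof}
Extend $\varphi$ by zero outside $\Om^*$, and let $g$ be the positive or the
negative part of $\varphi-c$. It suffices to show that
$\int_\Om Vg^2\le\int_\Om|\nabla g|^2$.

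For $t>0$ put $b(t)=|\{g>t\}\cap\Om|\le|\Om|/2$. Both $\{g>t\}$ and its
complement in $\R^2$ have area at least $b(t)$, and one of them is bounded,
because $g$ is constant outside $\Om^*$. Hence the perimeter of $\{g>t\}$ is at
least $\sqrt{4\pi b(t)}$. Also $\nabla g=0$ almost everywhere outside $\Om$.
These two facts and the coarea formula are all that the usual proof of the
P\'olya--Szeg\H o inequality requires. Thus, if $B$ is the disc of area
$|\Om|/2$ centred at the origin, the radially decreasing rearrangement
$g^\sharp$ of $g|_\Om$ belongs to $H^1_0(B)$, and
\[
\int_B|\nabla g^\sharp|^2=\int_0^{\max g}\frac{4\pi b(t)}{-b'(t)}\,dt
\le\int_\Om|\nabla g|^2 .
\]
Let $k=\pi\delta/|\Om|$ and $V_0(x)=8k(1+k|x|^2)^{-2}$. The right side of
\eqref{eq:conc} is the integral of $V_0$ over the centred disc of area $|A|$.
Therefore
\[
\int_\Om Vg^2=\int_0^\infty2t\int_{\{g>t\}\cap\Om}V\,dx\,dt
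\le\int_BV_0(g^\sharp)^2 .
\]
The function $z=(1-k|x|^2)/(1+k|x|^2)$ solves $\Delta z+V_0z=0$. The assumption
$\rho\le\frac{16\pi}3$ means $\delta\le2$, so $k|x|^2<\delta/2\le1$ and $z>0$
in $B$. Consequently $\int_BV_0(g^\sharp)^2\le\int_B|\nabla g^\sharp|^2$, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Existence follows from Lemma \ref{basic}, and the case $\rho=0$ is trivial. Let
$u_1,u_2$ be solutions, let $V_i=\rho e^{u_i}/\int_\Om e^{u_i}$ and
$\varphi=u_1-u_2$. Then $\log V_1-\log V_2=\varphi-c_0$ for a constant $c_0$,
and
\[
V_1-V_2=\widetilde V(\varphi-c_0),\qquad
\widetilde V=\int_0^1V_1^tV_2^{1-t}\,dt\le\frac{V_1+V_2}2 .
\]
The last inequality is strict where $\varphi\ne c_0$. Since $V_1$ and $V_2$
have the same integral, $c_0$ is the mean of $\varphi$ with respect to
$\widetilde V$. Choose $c$ as in Lemma \ref{eig}. Testing the difference of the
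equations with $\varphi$ we obtain
\[
\int_\Om|\nabla\varphi|^2=\int_\Om\widetilde V(\varphi-c_0)^2
\le\int_\Om\widetilde V(\varphi-c)^2
\le\int_\Om\frac{V_1+V_2}2(\varphi-c)^2\le\int_\Om|\nabla\varphi|^2 .
\]
Equality holds throughout, so $\varphi$ takes no values other than $c_0$ and
$c$. Being continuous, it is constant on $\overline\Om$, hence zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
Uniqueness follows from Theorem \ref{uniq} and Lemma \ref{basic}(b), and then
continuity from Lemma \ref{basic}(a). If $\cE(\mu)=E(\rho)$ and
$\mu\ne\mu_\rho$, then $H(\mu)-H(\mu_\rho)=F_\rho(\mu)-F_\rho(\mu_\rho)>0$.
\end{proof}

\section{Equilibria near $\rho=8\pi$ in a disc with a thin obstacle}\label{sec4}

A dilation of $\Om$ preserves $\cE$ and changes $H$ by a constant. We may
therefore work in a large disc. Fix $\lambda>0$, let $P=(1,0)$, and for large
$R$ put
\[
a=\frac\lambda R,\quad b=\frac\lambda{R^2},\quad
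K_R=\Big\{\frac{(x_1-1)^2}{a^2}+\frac{x_2^2}{b^2}\le1\Big\},\quad
\Om_R=B_R\setminus K_R .
\]
We shall take $\rho$ of the form
\[
\rho(R,\kappa)=8\pi\Big(1-\frac\kappa{R^2}\Big),\qquad\kappa>0 .
\]
For $p\in\R^2$, $s>0$ and $\kappa\ge0$ define the reduced free energy
\begin{equation}\label{red}
w_\kappa(p,s)=s-\kappa\log s+2|p|^2
+\lambda^2\frac{(1-p_1)^2}{(s+|p-P|^2)^2}.
\end{equation}
The aim of this section is the following result.

\begin{theorem}\label{limit}
Consider a sequence $R\to\infty$, numbers $\kappa_R\to\kappa\in(0,\infty)$, and
equilibria $\mu_R$ on $\Om_R$ at $\rho(R,\kappa_R)$. Then there is a minimum
point $(p,s)$ of $w_\kappa$ such that, along a subsequence,
\begin{equation}\label{bubble}
\mu_R\to\mu_{p,s}:=\frac s{\pi(s+|x-p|^2)^2}\quad\hbox{in }L^1(\R^2)
\end{equation}
and
\begin{equation}\label{enlim}
8\pi\cE(\mu_R)=\log\frac{R^2}s-1+o(1).
\end{equation}
\end{theorem}

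Throughout the section $C$ denotes constants independent of $R$. We set
\[
I(\mu)=\iint\log|x-y|\,\mu(x)\mu(y)\,dx\,dy,\qquad s(\mu)=e^{2I(\mu)-1},
\]
\[
\cG(\mu)=H(\mu)+2I(\mu)+1+\log\pi .
\]
We need the logarithmic Hardy--Littlewood--Sobolev inequality of Carlen and
Loss \cite{CL} and Beckner \cite{Be}.

\begin{thm}\label{ThmB}
Let $\mu$ be a probability density on $\R^2$ such that $\mu\log\mu$ and
$\mu\log(1+|x|)$ are integrable. Then $\cG(\mu)\ge0$, with equality if and only
if $\mu=\mu_{p,s}$ for some $p\in\R^2$ and $s>0$.
\end{thm}

A direct computation gives
\begin{equation}\label{pot}
\int\log|x-y|\,\mu_{p,s}(y)\,dy=\frac12\log(s+|x-p|^2),\qquad s(\mu_{p,s})=s .
\end{equation}

Let us split the energy. We identify $\R^2$ with $\mathbb C$. For a bounded
$\mu\in\cP(\Om_R)$ let
\begin{equation}\label{green}
v_\mu(x)=\frac1{2\pi}\int\log\frac{R\,|1-x\bar y/R^2|}{|x-y|}\,\mu(y)\,dy
\end{equation}
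be its Dirichlet potential in the whole disc $B_R$. Then $\psi_\mu$ is the
orthogonal projection of $v_\mu$ onto $X(\Om_R)$ in $H^1_0(B_R)$. Put
\[
\cD(\mu)=\int_{B_R}|\nabla(v_\mu-\psi_\mu)|^2,\qquad
M_k(\mu)=\int x^k\mu(x)\,dx,\qquad
\Sigma(\mu)=\sum_{k\ge1}\frac{|M_k(\mu)|^2}{kR^{2k}} .
\]
Expanding $\log|1-x\bar y/R^2|$ in powers of $x\bar y/R^2$ we find
\begin{equation}\label{split}
\cE(\mu)=\frac1{4\pi}\big(\log R-I(\mu)-\Sigma(\mu)\big)-\frac12\cD(\mu).
\end{equation}
Hence, for $\rho=\rho(R,\kappa)$, the functional $R^2F_\rho$ differs by a
constant from
\begin{equation}\label{W}
W_{R,\kappa}(\mu)=R^2\cG(\mu)-\kappa\log s(\mu)
+(R^2-\kappa)\big(2\Sigma(\mu)+4\pi\cD(\mu)\big).
\end{equation}
The four terms in \eqref{W} will produce the four terms in \eqref{red}, in the
same order. For the first one we sharpen Theorem \ref{ThmB} for densities
supported in a disc, by restoring the missing tail.

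\begin{lemma}\label{tail}
If $\mu\in\cP(\Om_R)$ is bounded, then $R^2\cG(\mu)\ge s(\mu)$.
\end{lemma}

\begin{proof}
By \eqref{split} we have $I(\mu)\le\log R$, so $\alpha:=s(\mu)/R^2\le1/e$. We
rescale $\mu$ to the unit disc. This preserves $\cG$, and afterwards
$2I(\mu)=1+\log\alpha$. The probability density
$\omega=\pi^{-1}|x|^{-4}1_{\{|x|>1\}}$ satisfies
\[
H(\omega)=-\log\pi-2,\qquad I(\omega)=\frac34,\qquad
\int\log|x-y|\,\omega(y)\,dy=\frac12\quad\hbox{for }|x|\le1 .
\]
Since $\mu\omega=0$, Theorem \ref{ThmB} gives
\begin{align*}
0&\le\cG\big((1-\alpha)\mu+\alpha\omega\big)\\
&=(1-\alpha)\big(\cG(\mu)-2\alpha I(\mu)\big)+\alpha\log\alpha
+(1-\alpha)\log(1-\alpha)+\alpha-\tfrac12\alpha^2\\
&=(1-\alpha)\big(\cG(\mu)-\alpha\big)+\alpha^2\log\alpha
+(1-\alpha)\log(1-\alpha)+\alpha-\tfrac12\alpha^2 .
\end{align*}
As $\log\alpha\le-1$ and $\log(1-\alpha)\le-\alpha$, the last four terms add up
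to at most $-\frac12\alpha^2$. Thus $\cG(\mu)\ge\alpha$.
\end{proof}

The term $\cD$ is governed by the classical polarization of a conducting
ellipse, see \cite{PS}.

\begin{lemma}\label{polar}
Let $\mu_R\in\cP(\Om_R)$ satisfy $\mu_R\le C$, and write $v_R=v_{\mu_R}$ and
$\psi_R=\psi_{\mu_R}$. Then, as $R\to\infty$,
\[
R^2\cD(\mu_R)=\pi\lambda^2\big(\pa_1v_R(P)\big)^2+o(1),\qquad
\|v_R-\psi_R\|_{L^\infty(B_R)}=O(R^{-1}).
\]
\end{lemma}

\begin{proof}
By \eqref{green} and the bounds on $\mu_R$ in $L^1$ and $L^\infty$, the
gradients $\nabla v_R$ are bounded in $C^{0,1/2}$ on every fixed disc. For a
$C^1$ function $g$ defined near $K_R$ let
\[
N(g)=\min\big\{\|\nabla\eta\|_{L^2(B_R)}\,:\,\eta\in H^1_0(B_R),\
\eta-g\hbox{ is constant on }K_R\big\}.
\]
This is a seminorm which vanishes on constants. We have
$\cD(\mu_R)=N(v_R)^2$, and the unique minimizer for $g=v_R$ is
$\eta_R=v_R-\psi_R$.

The map $x=1+\frac{a+b}2\zeta+\frac{a-b}2\zeta^{-1}$ sends $\{|\zeta|>1\}$
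conformally onto the exterior of $K_R$. For $\zeta=e^{i\vartheta}$ it gives
$x_1-1=a\cos\vartheta$ and $x_2=b\sin\vartheta$. A compactly supported function
on $\{|\zeta|\ge1\}$ with boundary values $a\cos\vartheta+{\rm const}$ has
Dirichlet integral at least $\pi a^2$, as one sees from its first Fourier mode.
Hence $N(x_1)^2\ge\pi a^2$. For the opposite bound take $\eta=x_1-1$ on $K_R$,
\[
\eta=a\,\frac{r^{-1}-rR^{-2}}{1-R^{-2}}\cos\vartheta
\quad\hbox{for }\zeta=re^{i\vartheta},\ 1\le r\le R,
\]
and $\eta=0$ elsewhere. This function is supported within distance $2\lambda$
of $P$, so it is admissible, and
\[
N(x_1)^2\le\pi ab+\pi a^2\,\frac{1+R^{-2}}{1-R^{-2}}=\pi a^2(1+o(1)).
\]
The same construction gives $N(x_2)^2=O(ab+b^2)=o(a^2)$. Finally, let $g$ be
the remainder in the first order Taylor formula for $v_R$ at $P$. Within
distance $2a$ of $P$ we have $|g|\le Ca^{3/2}$ and $|\nabla g|\le Ca^{1/2}$.
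Multiplying $g$ by a cutoff function we get $N(g)^2=O(a^3)$. The triangle
inequality now yields $N(v_R)=\sqrt\pi\,a\,|\pa_1v_R(P)|+o(a)$, which is the
first assertion.

The range of $\eta_R$ on $K_R$ is an interval of length
${\rm osc}_{K_R}v_R=O(R^{-1})$. Let $\tau$ be the nearest point projection of
$\R$ onto this interval. Then $\tau(\eta_R)-\tau(0)$ is admissible for
$N(v_R)$, and its Dirichlet integral does not exceed that of $\eta_R$. By
uniqueness it equals $\eta_R$, and the second assertion follows.
\end{proof}

\begin{lemma}\label{conv}
Let $\mu_R\in\cP(\Om_R)$ converge almost everywhere to $\mu_{p,s}$, and assume
that
\begin{equation}\label{decay}
\mu_R(x)\le C(1+|x|)^{-7/2}.
\end{equation}
Then $s(\mu_R)\to s$ and \eqref{enlim} holds. If moreover $\kappa_R\to\kappa$,
then
\[
W_{R,\kappa_R}(\mu_R)=w_\kappa(p,s)+\big(R^2\cG(\mu_R)-s\big)+o(1).
\]
\end{lemma}

\begin{proof}
By dominated convergence, $s(\mu_R)\to s$ and $M_1(\mu_R)\to p$. For $k\ge2$,
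\eqref{decay} gives $|M_k(\mu_R)|\le CR^{k-3/2}/k$. Thus
\[
R^2\Sigma(\mu_R)=|M_1(\mu_R)|^2+O(R^{-1})\to|p|^2 .
\]
By \eqref{green}, \eqref{pot} and dominated convergence,
\[
\nabla v_R(P)\to-\frac1{2\pi}\,\frac{P-p}{s+|P-p|^2}.
\]
Lemma \ref{polar} then shows that $4\pi R^2\cD(\mu_R)$ tends to the last term
of \eqref{red}. We conclude by inserting these limits in \eqref{split} and
\eqref{W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
We divide the proof in three steps.

\medskip\noindent{\bf Step 1: an upper bound.}
Fix $(p,s)$ and write $\bar\mu=\mu_{p,s}$. Since $|K_R|=O(R^{-3})$, the mass of
$\bar\mu$ outside $\Om_R$ is $\alpha_R=sR^{-2}+O(R^{-3})$. Let
$\bar\mu_R=\bar\mu\,1_{\Om_R}/(1-\alpha_R)$. By \eqref{pot} the function
$\log\bar\mu+4\log|\cdot|*\bar\mu$ is constant, and $\cG(\bar\mu)=0$. Therefore
\[
\cG(\bar\mu_R)=\int\bar\mu_R\log\frac{\bar\mu_R}{\bar\mu}
+2I(\bar\mu_R-\bar\mu)\le-\log(1-\alpha_R),
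\]
because $I\le0$ on functions of integral zero. Hence
$\limsup R^2\cG(\bar\mu_R)\le s$. We apply Lemma \ref{conv} to $\bar\mu_R$ and
use the minimality of $\mu_R$. As $(p,s)$ was arbitrary, we obtain
\begin{equation}\label{upper}
\limsup_{R\to\infty}W_{R,\kappa_R}(\mu_R)\le\inf w_\kappa .
\end{equation}

\medskip\noindent{\bf Step 2: the equilibria satisfy \eqref{decay}.}
Write $\rho=\rho(R,\kappa_R)$. By Lemma \ref{basic}(b) and Proposition
\ref{conc},
\begin{equation}\label{sup}
\mu_R\le\frac{8\pi}{(8\pi-\rho)|\Om_R|}=\frac{R^2}{\kappa_R|\Om_R|}\le C .
\end{equation}
By Lemma \ref{tail}, for large $R$,
\[
W_{R,\kappa_R}(\mu_R)\ge s(\mu_R)-\kappa_R\log s(\mu_R)+|M_1(\mu_R)|^2 .
\]
Since $\kappa>0$, this inequality together with \eqref{upper} and \eqref{W}
shows that
\begin{equation}\label{bounds}
|I(\mu_R)|\le C,\qquad|M_1(\mu_R)|\le C,\qquad0\le\cG(\mu_R)\le CR^{-2}.
\end{equation}
By \eqref{sup}, for every $x\in\R^2$,
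\begin{equation}\label{logs}
0\le\int\big(\log(1+|x-y|)-\log|x-y|\big)\mu_R(y)\,dy\le C .
\end{equation}
Hence $\iint\log(1+|x-y|)\mu_R(x)\mu_R(y)\,dx\,dy\le C$, and there is
$y_R\in\Om_R$ with
\begin{equation}\label{tight}
\int\log(1+|y-y_R|)\,\mu_R(y)\,dy\le C .
\end{equation}
As $t/\log(1+t)$ is increasing and $|y-y_R|\le2R$ on $\Om_R$, we have
\[
|M_1(\mu_R)-y_R|\le\int|y-y_R|\,\mu_R(y)\,dy\le\frac{CR}{\log R}.
\]
In particular $|y_R|\le R/2$ for large $R$. Then $|1-y_R\bar y/R^2|\ge\frac12$
and $|1-x\bar y/R^2|\le2$ for all $x,y\in B_R$. It follows from \eqref{green},
\eqref{logs} and \eqref{tight} that
\[
2\pi\big(v_R(x)-v_R(y_R)\big)\le C-\int\log(1+|x-y|)\,\mu_R(y)\,dy .
\]
By \eqref{tight}, a disc of fixed radius about $y_R$ carries at least
$\frac9{10}$ of the mass of $\mu_R$. The right side is therefore at most
$C-\frac9{10}\log(1+|x-y_R|)$. On $\Om_R$, Lemma \ref{basic}(b) and Lemma
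\ref{polar} give
\begin{equation}\label{gibbs}
\mu_R(x)=\mu_R(y_R)\exp\big(\rho\,(v_R(x)-v_R(y_R))+O(R^{-1})\big).
\end{equation}
Since $\frac9{10}\cdot\frac\rho{2\pi}\to\frac{18}5>\frac72$, we conclude from
\eqref{sup} that $\mu_R(x)\le C(1+|x-y_R|)^{-7/2}$. This in turn gives
$|M_1(\mu_R)-y_R|\le C$. So $y_R$ is bounded, and \eqref{decay} holds.

\medskip\noindent{\bf Step 3: passage to the limit.}
The gradients $\nabla v_R$ are locally bounded and $K_R$ shrinks to $P$. By
\eqref{gibbs} and \eqref{sup}, a subsequence of $\mu_R$ converges pointwise on
$\R^2\setminus\{P\}$ to a function $\mu$. By \eqref{decay} and dominated
convergence, $\mu$ is a probability density, $\mu_R\to\mu$ in $L^1$, and
$\cG(\mu)=\lim\cG(\mu_R)$. This limit is zero by \eqref{bounds}. Theorem
\ref{ThmB} gives $\mu=\mu_{p,s}$ for some $(p,s)$, and \eqref{enlim} follows
from Lemma \ref{conv}. By Lemmas \ref{tail} and \ref{conv},
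\[
\liminf_{R\to\infty}W_{R,\kappa_R}(\mu_R)\ge w_\kappa(p,s).
\]
In view of \eqref{upper}, the point $(p,s)$ minimizes $w_\kappa$.
\end{proof}

\section{Non-equivalence of statistical ensembles}\label{sec5}

We first show that the minimum points of \eqref{red} jump as $\kappa$ varies.

\begin{lemma}\label{jump}
For every $\sigma\in(0,\frac12)$ there are $\lambda>2$ and $\kappa_0\in(0,1)$
such that every minimum point $(p,s)$ of $w_\kappa$ satisfies
\begin{itemize}
\item[(a)] $s\notin[\sigma,\frac12]$, for every $\kappa>0$;
\item[(b)] $s\ge1$, if $\kappa=1$;
\item[(c)] $s<\sigma$, if $\kappa=\kappa_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g_\lambda(s)=\min_pw_0(p,s)$. This function is continuous in $s>0$ and
nondecreasing in $\lambda$, and $g_\lambda(s)\ge s$. With $q=1-p_1$ and
$T=s+q^2+p_2^2$ we can write
\[
w_0(p,s)=2+p_2^2+\Big(\frac T2+\frac T2+q^2+\frac{4q^2}{T^2}-4q\Big)
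+(\lambda^2-4)\frac{q^2}{T^2}.
\]
By the inequality between the arithmetic and the geometric mean, the expression
in large parentheses is nonnegative, and it vanishes only for $q=1$ and $T=2$.
Hence $g_2(s)>2$ for $s\ne1$, and $g_\lambda(s)>2$ for all $s>0$ if
$\lambda>2$. We choose $\lambda>2$ so close to $2$ that
\[
1+\frac{\lambda^2}4<\min_{[\sigma,1/2]}g_2 .
\]
The left side equals $w_\kappa(0,1)$ for every $\kappa$, whereas
$w_\kappa(p,s)\ge g_2(s)$ for $s\le1$. This proves (a).

For $s<1$ we have $\pa_sw_1\le1-1/s<0$, which proves (b).

Let $\gamma=\inf_{s\ge1/2}g_\lambda(s)$. This infimum is attained, so
$\gamma>2$. Since $\log s\le g_\lambda(s)$, we have
$w_\kappa(p,s)\ge(1-\kappa)\gamma$ for $s\ge\frac12$ and $\kappa<1$. On the
other hand $w_\kappa(P,\kappa)=2+\kappa-\kappa\log\kappa$ tends to $2$ as
$\kappa\to0$. Thus, if $\kappa_0$ is small, every minimum point of
$w_{\kappa_0}$ has $s<\frac12$, and (c) follows from (a).
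\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma=\frac12e^{-8\pi L}$ and take $\lambda$ and $\kappa_0$ from Lemma
\ref{jump}. Define $E_1$ and $E_2$ by
\[
8\pi E_1=\log(2R^2)-1,\qquad8\pi E_2=\log(R^2/\sigma)-1 ,
\]
so that $E_2-E_1=L$. We claim that for all large $R$ every equilibrium $\mu$ on
$\Om_R$ at $\rho(R,\kappa)$ satisfies
\begin{equation}\label{gap}
\left\{\begin{array}{ll}
\cE(\mu)\notin[E_1,E_2]&\hbox{if }\kappa_0\le\kappa\le1,\\
\cE(\mu)<E_1&\hbox{if }\kappa=1,\\
\cE(\mu)>E_2&\hbox{if }\kappa=\kappa_0 .
\end{array}\right.
\end{equation}
Otherwise one of the three statements fails along a sequence $R\to\infty$, with
$\kappa_R\to\kappa\in[\kappa_0,1]$. Theorem \ref{limit} and \eqref{enlim} then
give a minimum point of $w_\kappa$ which contradicts the corresponding
statement of Lemma \ref{jump}.

We fix such an $R$. After a dilation, $\Om_R$ becomes $B_1\setminus K$, where
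$K$ is an ellipse of diameter $2\lambda R^{-2}$.

(i) Let $A_-$, respectively $A_+$, be the set of $\kappa\in[\kappa_0,1]$ for
which some equilibrium at $\rho(R,\kappa)$ has energy at most $E_1$,
respectively at least $E_2$. Both sets are closed by Lemma \ref{basic}(a). By
\eqref{gap} they are nonempty and cover $[\kappa_0,1]$. Hence they have a
common point $\kappa_*$. At $\rho_*=\rho(R,\kappa_*)\in(0,8\pi)$ there are
equilibria with energies $E_-<E_1$ and $E_+>E_2$, the inequalities being strict
by \eqref{gap}. By Lemma \ref{basic}(b) they give two distinct solutions of
\eqref{mfe}.

(ii) For $\rho=\rho_*$ this is part of \eqref{gap}. By Lemma \ref{basic}(c), an
equilibrium has energy at most $E_-$ if $\rho<\rho_*$, and at least $E_+$ if
$\rho>\rho_*$.

(iii) By \eqref{cvp} and \eqref{mvp} we have $S(E)\le-f(\rho_*)-\rho_*E$ for
all $E$, with equality at $E_-$ and $E_+$. So the right side is the chord in
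question. Suppose that equality holds at some $E\in[E_1,E_2]$. A maximizing
sequence for $S(E)$ is then a minimizing sequence for $F_{\rho_*}$. By Lemma
\ref{basic}(a) there is an equilibrium of energy $E$, in contradiction with
(ii).
\end{proof}

\end{document}
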